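\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\LL}{\Lambda}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rec}{\operatorname{rec}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Nek}{\mathrm{Nek}}
\newcommand{\cyc}{\rho_{\mathrm{cyc}}}
\newcommand{\col}{\mathfrak{col}}

\numberwithin{equation}{section}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

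\begin{document}

\title[Height pairings, norm relations and Rubin's formula]{Height pairings, norm relations and Rubin's formula for the multiplicative group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Height Pairings, Exceptional Zeros, Cyclotomic Units, Euler Systems}
\subjclass[2020]{Primary 11R23, 11R34; Secondary 11G50}

\begin{abstract}
We give a short proof of B\"uy\"ukboduk's Rubin-style formula, which identifies Nekov\'a\v{r}'s height of a cyclotomic unit with the derivative of a $p$-adic $L$-function. The original proof evaluates the two sides and matches them by Solomon's theorem on cyclotomic $p$-units. We evaluate neither side. Each is a cup product, and the norm relations at $p$ and at an auxiliary prime show that the difference of the two cup products is a coboundary. Solomon's formula for the character in question comes out as a consequence.
\end{abstract}

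\maketitle
\tableofcontents

\section{Introduction}

The theorems of Gross and Zagier~\cite{gz} and of Perrin-Riou~\cite{pr87} relate heights to first derivatives of $L$-functions. Rubin~\cite{ru94} found a cohomological relation of the same kind: a norm-coherent family of classes along a $\ZZ_p$-extension defines a $p$-adic $L$-function by local duality, and the derivative of this function computes $p$-adic heights against the bottom class of the family.

B\"uy\"ukboduk~\cite{buy} proved an analogue for the multiplicative group, using the heights that Nekov\'a\v{r}~\cite{nek} defines on extended Selmer groups. Let $p$ be an odd prime and $\chi$ a non-trivial even Dirichlet character of order prime to $p$, with $\chi(p)=1$ and with values in a $p$-adic integer ring $\oo$. Put $T=\oo(1)\otimes\chi^{-1}$ and $T^*=\oo(\chi)$. The cyclotomic units along the cyclotomic $\ZZ_p$-extension form a norm-coherent family $\xi$. Its bottom class is zero, and the formula concerns instead the tame cyclotomic unit $c_1^\chi\in\widetilde H^1_f(\QQ,T)$. An element $\alpha\in\widetilde H^1_f(\QQ,T^*)$ determines an unramified class $\phi_\alpha\in H^1(\QQ_p,T^*)$. Pairing $\xi$ with a norm-coherent lift $\Phi$ of $\phi_\alpha$ gives a $p$-adic $L$-function $L_{\xi,\Phi}$; see \S\ref{sec:rubin}. The main theorem of \cite{buy} is the following.

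\begin{thma}[Theorem~\ref{thm:A} below]
For every $\alpha$ and every lift $\Phi$ of $\phi_\alpha$,
\[
\langle c_1^\chi,\alpha\rangle_{\Nek}=L'_{\xi,\Phi}(\mathbf 1).
\]
\end{thma}

The derivative is taken at the trivial character, in the direction of the cyclotomic character. The Coleman map singles out an element $\col_0^\chi\in\widetilde H^1_f(\QQ,T^*)$, and for it the right side becomes the derivative of an imprimitive Kubota--Leopoldt $p$-adic $L$-function $\widetilde{\mathcal L}_\chi$. This is the second theorem of \cite{buy}; see Remark~\ref{rem:sign} for a sign in its statement there.

\begin{thmb}[Theorem~\ref{thm:B} below]
$\langle c_1^\chi,\col_0^\chi\rangle_{\Nek}=\widetilde{\mathcal L}_\chi^{\,\prime}(\mathbf 1)=p\,L_p(1,\chi)$.
\end{thmb}

In \cite{buy}, the height in Theorem A is expressed through the $p$-adic logarithm of $c_1^\chi$ by a computation of Burns and Greither~\cite[\S9]{bg}. The derivative is expressed through the valuation of Solomon's cyclotomic $p$-unit. The real difficulty is to show that these two numbers agree, and this is the main theorem of Solomon~\cite{sol}, whose proof uses Coleman power series. Seiriki~\cite{sei} later described the constant term of a Coleman power series in terms of the local reciprocity map. This gives a second route to results of Solomon's type, which Bley and Hofer~\cite{bh} worked out for elliptic units. Both routes depend on a power series that interpolates the units at $p$.

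The proof given here uses no power series, no logarithms of units and no explicit reciprocity law. The only property of cyclotomic units that it needs is their norm relations. Let $\lambda$ be the logarithm of the cyclotomic character, let $u$ be the unramified character of $G_{\QQ_p}$ with $u(\Fr_p)=1$, and let $z$ be the derivative of $\xi$. Unwinding the definitions turns Theorem A into the identity
\begin{equation}\label{eqn:goal}
u\cup z+\lambda\cup c_1^\chi=0\qquad\text{in } H^2(\QQ_p,T).
\end{equation}
Modulo $p^n$, we realize $u$ by a cyclic field of prime conductor in which $p$ is inert. Cyclotomic units extend in this new direction as well. Because of the Euler factor $1-\Fr_p^{-1}$, their derivative in the new direction is $c_1^\chi$. Thus $z$ and $c_1^\chi$ are the two partial derivatives of a single cocycle, and \eqref{eqn:goal} is the mixed term of its cocycle relation.

Two earlier ideas lie behind this argument. Computing a derivative at an exceptional zero by way of a second variable, along which an Euler factor splits off, is the method of Greenberg and Stevens~\cite{gs}. Their second variable is the weight, as it is in Venerucci's Rubin-style formulas~\cite{ven}. Secondly, Rubin~\cite[Chapter IV]{r00} deduces the behaviour of an Euler system at a tame prime from norm relations alone, using a $\ZZ_p$-extension in which that prime does not split completely. We exchange the roles of $p$ and the tame prime. To our knowledge this has not been used before to prove Theorem A or Solomon's formula.

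Section~\ref{sec:hts} writes the height as a cup product. Section~\ref{sec:cyclo} recalls the norm relations and chooses the auxiliary prime. Section~\ref{sec:cup} proves \eqref{eqn:goal}. Theorems A and B are read off in Sections~\ref{sec:rubin} and~\ref{sec:KL}. Besides standard Galois cohomology, the proof of Theorem A quotes only the finiteness of class numbers and the Chebotarev density theorem.

\subsection{Notation and Hypotheses}\label{subsec:notation}
Throughout, $p>2$ is prime and $\oo$ is the ring of integers of a finite extension of $\QQ_p$. The character $\chi:G_\QQ\to\oo^\times$ is even, non-trivial and of order prime to $p$. Its conductor $f$ is prime to $p$, and $\chi(p)=1$. We write $L$ for the field it cuts out, $\Delta=\Gal(L/\QQ)$, and $e_\chi=\sum_{\delta\in\Delta}\chi^{-1}(\delta)\delta$. Frobenius elements $\Fr_r$ are arithmetic. The group $G_S$ is the Galois group of the maximal extension of $\QQ$ unramified outside $S=\{v\mid fp\infty\}$. Cohomology groups are written additively, and $\NN$ denotes both norm and corestriction.

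Let $\QQ_n$ be the layer of degree $p^n$ in the cyclotomic $\ZZ_p$-extension $\QQ_\infty/\QQ$, and $\QQ_{n,p}$ its completion at the unique prime above $p$. Let $\gamma$ be a topological generator of $\Gamma=\Gal(\QQ_\infty/\QQ)$, and $\cyc:\Gamma\to1+p\ZZ_p$ the cyclotomic character. We use the additive characters
\[
\lambda=\log_p\circ\,\cyc:G_\QQ\to\ZZ_p,\qquad a=\lambda/\lambda(\gamma):G_\QQ\to\ZZ_p,\qquad u:G_{\QQ_p}\to\ZZ_p,
\]
where $u$ is unramified and $u(\Fr_p)=1$. The group $G_\QQ$ acts on $\LL=\oo[[\Gamma]]$ through the inverse of the tautological character. With this action, Shapiro's lemma identifies the cohomology of $T\otimes\LL$, for $G_S$ or for $G_{\QQ_p}$, $\LL$-linearly with the inverse limit of the cohomology of $T$ along the tower \cite[\S8.4]{nek}. The same holds for $T^*$.

Fix an embedding $\overline\QQ\hookrightarrow\overline\QQ_p$. A global class and its localization at $p$ are denoted by the same letter. As $\chi(p)=1$, a basis of $\oo(\chi)$ identifies the $G_{\QQ_p}$-modules $T$ and $T^*=\Hom(T,\oo(1))$ with $\oo(1)$ and $\oo$. Every $\alpha\in T^*$ is a $G_{\QQ_p}$-equivariant map $T\to\oo(1)$, and we put
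\[
\inv_\alpha=\inv_p\circ\,\alpha_*:\ H^2(\QQ_p,T)\lra\oo .
\]
The local Tate pairing $H^1(\QQ_{n,p},T)\times H^1(\QQ_{n,p},T^*)\to\oo$ is
\[
\langle w,\phi\rangle_n=\inv(\phi\cup w).
\]
This order of the factors gives the normalization of \cite[\S5]{buy}, namely $\langle w,\phi\rangle_n=\phi(\rec w)$, where $\rec$ sends uniformizers to arithmetic Frobenius elements.

\section{Extended Selmer groups and the height pairing}\label{sec:hts}

This section only unwinds definitions; compare \cite[\S2, \S4]{buy}.

\subsection{Extended Selmer groups}
For $M=T$ or $T^*$, the groups $\widetilde H^i_f(\QQ,M)$ are the cohomology groups of
\[
\mathrm{Cone}\Big(C^\bullet(G_S,M)\oplus\bigoplus_{v\mid fp}U_v^+(M)\lra\bigoplus_{v\mid fp}C^\bullet(\QQ_v,M)\Big)[-1].
\]
The local conditions at $p$ are $U_p^+(T)=C^\bullet(\QQ_p,T)$ and $U_p^+(T^*)=0$. Those at $v\mid f$ are the unramified ones. At such a $v$, inertia acts on $M$ by a non-trivial character of order prime to $p$, so $U_v^+(M)=0$ and $C^\bullet(\QQ_v,M)$ is acyclic. Therefore
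\[
\widetilde H^i_f(\QQ,T)=H^i(G_S,T),\qquad \widetilde H^i_f(\QQ,T^*)=H^i_c(G_S,T^*).
\]
Here $H_c^i$ is cohomology with compact support. Its cochains are pairs $(y,y_S)$, with $y$ a global cochain of degree $i$ and $y_S$ a family of local cochains of degree $i-1$.

\begin{lemma}\label{lem:dual}
The map $\alpha\mapsto(0,\alpha)$ is an isomorphism $T^*=H^0(\QQ_p,T^*)\to\widetilde H^1_f(\QQ,T^*)$.
\end{lemma}

\begin{proof}
Since $H^0(G_S,T^*)=0$, the cone gives an exact sequence
\[
0\lra H^0(\QQ_p,T^*)\lra\widetilde H^1_f(\QQ,T^*)\lra H^1(G_S,T^*)\lra \bigoplus_{v\mid fp}H^1(\QQ_v,T^*).
\]
A class in the kernel of the last map restricts to an everywhere unramified homomorphism $G_L\to\oo$. This is zero because the class number of $L$ is finite. Restriction to $G_L$ is injective because $p\nmid\#\Delta$.
\end{proof}

From now on we identify $\widetilde H^1_f(\QQ,T^*)$ with $T^*$.

\subsection{The height pairing}
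By definition \cite[\S11.1]{nek},
\[
\langle x,\alpha\rangle_\Nek=\mathrm{Tr}\big(\beta(x)\cup(0,\alpha)\big).
\]
The Bockstein map $\beta$ is the connecting homomorphism of
\[
0\lra T\stackrel{\varepsilon}{\lra}T\otimes\oo[\varepsilon]/(\varepsilon^2)\lra T\lra0,
\]
whose middle term is obtained from $T\otimes\LL$ by $\tau\mapsto1+\lambda(\tau)\varepsilon$ for $\tau\in\Gamma$. So $g\in G_\QQ$ acts on $\oo[\varepsilon]/(\varepsilon^2)$ by $1-\lambda(g)\varepsilon$. For $w$ of degree two, the cup product is $w\cup(y,y_S)=(w\cup y,\ w\cup y_S)$. The trace $\mathrm{Tr}:H^3_c(G_S,\oo(1))\to\oo$ sends $(0,(w_v)_v)$ to $\sum_v\inv_v(w_v)$. See \cite[\S5.3, \S5.4, \S6.3]{nek}.

\begin{lemma}\label{lem:height}
For $x\in\widetilde H^1_f(\QQ,T)$ and $\alpha\in T^*$, we have $\langle x,\alpha\rangle_\Nek=-\inv_\alpha(\lambda\cup x)$.
\end{lemma}

\begin{proof}
For a cocycle $x$, the coboundary of $x\otimes1$ is $(g,h)\mapsto-\lambda(g)\,gx(h)\,\varepsilon$. Hence $\beta(x)=-\lambda\cup x$. Its product with $(0,\alpha)$ is $(0,-\alpha_*(\lambda\cup x))$, with the local component placed at $p$. Now take the trace.
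\end{proof}

\section{Cyclotomic units}\label{sec:cyclo}

\subsection{Norm relations}
Choose primitive $m$-th roots of unity $\zeta_m$ with $\zeta_{mr}^r=\zeta_m$ for all $m,r$. Let $m$ be a multiple of $f$, and let $F\subset\QQ(\mu_m)$ have $p$-power degree over $\QQ$. Then $\Gal(LF/\QQ)=\Delta\times\Gal(F/\QQ)$, and Kummer theory identifies $H^1(F,T)$ with the $\chi$-part of $\widehat{(LF)^\times}\otimes_{\ZZ_p}\oo$, where the hat denotes $p$-adic completion. Put
\[
\eta(m,F)=e_\chi\NN_{\QQ(\mu_m)/LF}(1-\zeta_m)\in H^1(F,T).
\]
Using $\zeta_m-1$ instead gives the same class, as $p$ is odd. For $F'\subset F$ and a prime $r$, we have
\begin{align}
\NN_{F/F'}\,\eta(m,F)&=\eta(m,F'),\label{eqn:norm1}\\
\eta(mr,F)&=\begin{cases}\eta(m,F)&\text{if } r\mid m,\\ \big(1-\chi(r)^{-1}\Fr_r^{-1}\big)\,\eta(m,F)&\text{if } r\nmid m,\end{cases}\label{eqn:norm2}
\end{align}
with $\Fr_r\in\Gal(F/\QQ)$. The first relation is clear. For the second, note that $\prod_{\omega^r=\zeta_m}(1-\omega)=1-\zeta_m$. The roots $\omega$ are the conjugates of $\zeta_{mr}$ over $\QQ(\mu_m)$, together with $\Fr_r^{-1}\zeta_m$ when $r\nmid m$.

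\begin{define}
The \emph{tame cyclotomic unit} is $c_1^\chi=\eta(f,\QQ)$. The \emph{wild cyclotomic units} are $\xi_n=\eta(fp^{n+1},\QQ_n)$, for $n\ge0$.
\end{define}

These classes come from $S$-units. Hence $c_1^\chi\in\widetilde H^1_f(\QQ,T)$, and by \eqref{eqn:norm1} and \eqref{eqn:norm2} the family $\xi=(\xi_n)$ lies in $H^1(G_S,T\otimes\LL)$. Moreover $\xi_0=(1-\chi(p)^{-1})c_1^\chi=0$. The cohomology sequence of
\[
0\lra T\otimes\LL\xrightarrow{\gamma-1}T\otimes\LL\lra T\lra0
\]
therefore provides a norm-coherent family $b=(b_n)$ with
\begin{equation}\label{eqn:b}
\xi=(\gamma-1)\,b .
\end{equation}
This division is also the starting point of \cite{sol} and \cite{buy}. The class $z=\lambda(\gamma)b_0$ is Solomon's $p$-unit, written $z_0^\chi$ in \cite{buy}.

\subsection{An auxiliary prime}

\begin{lemma}\label{lem:prime}
For each $n\geq1$ there is a prime $r\nmid fp$ such that $r\equiv1\pmod{p^{n+1}}$, $\chi(r)\ne1$, and $p$ is not a $p$-th power modulo $r$.
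\end{lemma}

\begin{proof}
As $p\nmid f$, some automorphism $t$ of $\QQ(\mu_{fp^{n+1}})$ fixes $\mu_{p^{n+1}}$ and has $\chi(t)\neq1$. The field $\QQ(p^{1/p})$ is not normal, so it lies in no cyclotomic field. Thus $t$ extends to an automorphism of $\QQ(\mu_{fp^{n+1}},p^{1/p})$ that moves $p^{1/p}$. Since it fixes $\mu_p$, it moves every root of $X^p-p$. By the Chebotarev density theorem, it is a Frobenius element at some prime $r\nmid fp$.
\end{proof}

\section{Comparison of two cup products}\label{sec:cup}

The next lemma is formal. It is a version of the familiar fact that the Bockstein maps in two independent directions anticommute.

\begin{lemma}\label{lem:key}
Let $F_1,F_2$ be linearly disjoint cyclic extensions of degree $q$ of a field $F$. Let $\sigma_i$ generate $\Gal(F_i/F)$, and define $\psi_i:G_F\to\ZZ/q\ZZ$ by $g|_{F_i}=\sigma_i^{\psi_i(g)}$. Let $W$ be a finite $G_F$-module killed by $q$, with $W^{G_F}=0$. Suppose that $x\in H^1(F_1F_2,W)$ and $y_i\in H^1(F_i,W)$ satisfy
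\[
\NN_{F_1F_2/F_i}\,x=(\sigma_i-1)\,y_i\qquad(i=1,2).
\]
Then
\[
\psi_2\cup\NN_{F_1/F}\,y_1+\psi_1\cup\NN_{F_2/F}\,y_2=0\qquad\text{in }H^2(F,W).
\]
\end{lemma}

\begin{proof}
Let $g\in G_F$ act on $R=(\ZZ/q\ZZ)[X_1,X_2]/(X_1^2,X_2^2)$ as multiplication by
\[
(1-\psi_1(g)X_1)(1-\psi_2(g)X_2).
\]
This action is trivial on $G_{F_1F_2}$, so we may form
\[
\mathbf x=\NN_{F_1F_2/F}(x\otimes1)\in H^1(F,W\otimes R).
\]
Let $t_i$ be a cocycle representing $\NN_{F_i/F}\,y_i$.

On $R/(X_2)$ the group $G_{F_1}$ already acts trivially, and there $\sigma_1y_1\otimes1=(1+X_1)\,\sigma_1(y_1\otimes1)$. Since $\NN_{F_1/F}\circ\sigma_1=\NN_{F_1/F}$, the reduction of $\mathbf x$ modulo $X_2$ is
\[
\NN_{F_1/F}\big((\sigma_1-1)y_1\otimes1\big)=X_1\,\NN_{F_1/F}(y_1\otimes1)=[X_1t_1].
\]
Hence $\mathbf x$ is represented by a cocycle of the form
\[
X_1t_1+X_2t+X_1X_2h,
\]
where $t$ and $h$ are cochains with values in $W$. By symmetry, the reduction of $\mathbf x$ modulo $X_1$ is $[X_2t_2]$. So, modulo $X_1$, we have $X_2(t-t_2)=d(w+X_2w')$ for some $w,w'\in W$. The constant term gives $w\in W^{G_F}=0$, and then $t=t_2+dw'$. Finally, the coefficient of $X_1X_2$ in the equation $d(X_1t_1+X_2t+X_1X_2h)=0$ reads
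\[
dh=\psi_2\cup t_1+\psi_1\cup t.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:cup}
In $H^2(\QQ_p,T)$ we have $u\cup b_0+a\cup c_1^\chi=0$.
\end{prop}

\begin{proof}
Fix $n\geq1$ and take $r$ as in Lemma~\ref{lem:prime}. Let $E$ be the subfield of $\QQ(\mu_r)$ of degree $p^n$. It is linearly disjoint from $\QQ_n$. The three conditions on $r$ say, in order, that $\Fr_r$ is trivial on $\QQ_n$, that $e=1-\chi(r)^{-1}$ is a unit of $\oo$ (the order of $\chi$ being prime to $p$), and that $\sigma=\Fr_p$ generates $\Gal(E/\QQ)$. Put
\[
x=e^{-1}\eta(frp^{n+1},\QQ_nE),\qquad y=e^{-1}\sigma^{-1}\eta(fr,E).
\]
By \eqref{eqn:norm1}, \eqref{eqn:norm2}, \eqref{eqn:b} and the hypothesis $\chi(p)=1$,
\[
\NN_{\QQ_nE/\QQ_n}\,x=\xi_n=(\gamma-1)b_n,\qquad
\NN_{\QQ_nE/E}\,x=(\sigma-1)y,\qquad
\NN_{E/\QQ}\,y=c_1^\chi .
\]
Complex conjugation acts on $W=T/p^nT$ by $-1$, so $W^{G_\QQ}=0$. We apply Lemma~\ref{lem:key} with $(F_1,\sigma_1,y_1)=(\QQ_n,\gamma,b_n)$ and $(F_2,\sigma_2,y_2)=(E,\sigma,y)$, and get
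\[
\psi_2\cup b_0+\psi_1\cup c_1^\chi=0\qquad\text{in }H^2(\QQ,T/p^nT).
\]
Here $\psi_1=a\bmod p^n$. The character $\psi_2$ is unramified at $p$ and sends $\Fr_p$ to $1$, so its restriction to $G_{\QQ_p}$ is $u\bmod p^n$. Thus the element $u\cup b_0+a\cup c_1^\chi$ of $H^2(\QQ_p,T)\cong\oo$ maps to zero in $H^2(\QQ_p,T/p^nT)\cong\oo/p^n\oo$. This holds for every $n$.
\end{proof}

\section{Rubin's formula}\label{sec:rubin}

For $\alpha\in\widetilde H^1_f(\QQ,T^*)=T^*$, let $\phi_\alpha=u\cdot\alpha\in H^1(\QQ_p,T^*)$. This is the unramified homomorphism taking $\Fr_p$ to $\alpha$. Let
\[
\Phi=(\phi^{(n)})\in\varprojlim_nH^1(\QQ_{n,p},T^*)
\]
be any norm-coherent family with $\phi^{(0)}=\phi_\alpha$. Such families exist. Indeed, the obstruction lies in $H^2(\QQ_p,T^*\otimes\LL)=\varprojlim H^2(\QQ_{n,p},\oo)$, which vanishes by local duality because $\mu_p\not\subset\QQ_{n,p}$.

\begin{define}
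For $w=(w_n)\in H^1(G_S,T\otimes\LL)$, let $\mu_{w,\Phi}$ be the $\oo$-valued measure on $\Gamma$ given by
\[
\mu_{w,\Phi}(\tau\Gamma^{p^n})=\langle w_n,\tau\phi^{(n)}\rangle_n .
\]
It is additive by the projection formula. We put
\[
L_{w,\Phi}(\cyc^s)=\int_\Gamma\cyc^s\,d\mu_{w,\Phi},\qquad
L'_{w,\Phi}(\mathbf 1)=\frac{d}{ds}L_{w,\Phi}(\cyc^s)\Big|_{s=0}.
\]
\end{define}

For $w=\xi$, this is the $p$-adic $L$-function of \cite[\S5]{buy}.

\begin{thm}\label{thm:A}
For every $\alpha$ and every $\Phi$ as above,
\[
L'_{\xi,\Phi}(\mathbf 1)=\lambda(\gamma)\,\langle b_0,\phi_\alpha\rangle_0=\langle c_1^\chi,\alpha\rangle_\Nek .
\]
\end{thm}

\begin{proof}
The Tate pairing is $\Gamma$-invariant, so $\mu_{\gamma b,\Phi}(U)=\mu_{b,\Phi}(\gamma^{-1}U)$ for every open coset $U\subset\Gamma$. By \eqref{eqn:b},
\[
L_{\xi,\Phi}(\cyc^s)=\big(\cyc(\gamma)^s-1\big)\,L_{b,\Phi}(\cyc^s).
\]
Since $L_{b,\Phi}(\mathbf 1)=\langle b_0,\phi_\alpha\rangle_0$, differentiating at $s=0$ gives the first equality. Proposition~\ref{prop:cup} and Lemma~\ref{lem:height} give the second:
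\[
\lambda(\gamma)\langle b_0,\phi_\alpha\rangle_0=\lambda(\gamma)\inv_\alpha(u\cup b_0)=-\inv_\alpha(\lambda\cup c_1^\chi)=\langle c_1^\chi,\alpha\rangle_\Nek.\qedhere
\]
\end{proof}

The middle term is $\langle z,\phi_\alpha\rangle_0$, which \cite{buy} denotes by $\mathcal L'_\xi(\phi_\alpha)$. So we have proved Theorem~5.1 of \cite{buy} together with Theorem A.

\begin{rem}\label{rem:solomon}
One may now evaluate both sides. For $w\in\QQ_p^\times$, local class field theory gives $u(\rec w)=\ord_p(w)$ and $\lambda(\rec w)=-\log_p(w)$, where $\log_p(p)=0$. Proposition~\ref{prop:cup} then becomes
\[
\ord_p(z)=\log_p(c_1^\chi),
\]
which is the $\chi$-part of Solomon's theorem \cite[Theorem 2.1]{sol}. The common value in Theorem~\ref{thm:A} is $\alpha\cdot\log_p(c_1^\chi)$. This is the value of the height found in \cite[\S4]{buy}, so the sign conventions of the two papers agree.
\end{rem}

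\section{The Kubota--Leopoldt $p$-adic $L$-function and Nekov\'a\v{r}'s height}\label{sec:KL}

\subsection{The Coleman map}
The Coleman map is needed only because it occurs in the statement of Theorem B. Let
\[
\mathcal V=\varprojlim_n H^1(\QQ_{n,p},T)=\varprojlim_n\widehat{\QQ_{n,p}^\times}\otimes_{\ZZ_p}\oo .
\]
The local tower is totally ramified and has a norm-coherent family of uniformizers. So $w\mapsto\ord_p(w_0)$ is a $\Gamma$-invariant surjection $\mathcal V\to\oo$, whose kernel $\mathcal U$ is the module of norm-coherent units. In particular $(\gamma-1)\mathcal V\subset\mathcal U$.

Let $\mathcal L_\chi\in\LL$ be the Kubota--Leopoldt element, normalized by $L_p(s,\chi)=\cyc^{1-s}(\mathcal L_\chi)$. Its classical construction from cyclotomic units provides a $\LL$-linear map
\[
\col_\infty^\chi:\mathcal U\lra\LL\qquad\text{with}\qquad\col_\infty^\chi(\xi)=\mathcal L_\chi;
\]
see \cite{col}, \cite[\S4]{tsuji}, and \cite[\S6.1]{buy} for this normalization. Following \cite{buy}, set
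\[
\widetilde{\col}{}_\infty^\chi(w)=\frac{p}{\lambda(\gamma)}\,\col_\infty^\chi\big((\gamma-1)w\big)\quad(w\in\mathcal V),
\qquad
\widetilde{\mathcal L}_\chi=\frac{p\,(\gamma-1)}{\lambda(\gamma)}\,\mathcal L_\chi .
\]
The map $\widetilde{\col}{}_\infty^\chi$ sends $\mathcal U$ into $(\gamma-1)\LL$. Its value at the trivial character therefore factors through $\mathcal V/\mathcal U$, and there is a unique $\col_0^\chi\in\oo=\widetilde H^1_f(\QQ,T^*)$ with
\begin{equation}\label{eqn:col0}
\mathbf 1\big(\widetilde{\col}{}_\infty^\chi(w)\big)=\col_0^\chi\cdot\ord_p(w_0)\qquad(w\in\mathcal V).
\end{equation}
Taking for $w$ a family of uniformizers shows that this is the element $\col_0^\chi$ of \cite[\S6.2]{buy}.

\subsection{The height computation}
Write $\widetilde{\mathcal L}_\chi^{\,\prime}(\mathbf 1)=\frac{d}{ds}\cyc^s(\widetilde{\mathcal L}_\chi)\big|_{s=0}$.

\begin{thm}\label{thm:B}
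$\langle c_1^\chi,\col_0^\chi\rangle_\Nek=\widetilde{\mathcal L}_\chi^{\,\prime}(\mathbf 1)=p\,L_p(1,\chi)$.
\end{thm}

\begin{proof}
The second equality is immediate from the definition of $\widetilde{\mathcal L}_\chi$. Let $\alpha=\col_0^\chi$. As $\phi_\alpha$ is unramified, $\langle b_0,\phi_\alpha\rangle_0=\alpha\cdot\ord_p(b_0)$. By Theorem~\ref{thm:A}, \eqref{eqn:col0} and \eqref{eqn:b},
\[
\langle c_1^\chi,\alpha\rangle_\Nek=\lambda(\gamma)\cdot\mathbf 1\big(\widetilde{\col}{}_\infty^\chi(b)\big)=p\cdot\mathbf 1\big(\col_\infty^\chi(\xi)\big)=p\,L_p(1,\chi).\qedhere
\]
\end{proof}

\begin{rem}\label{rem:sign}
In \cite{buy} the derivative in Theorem B is written $\widetilde L_p'(1,\chi)$, where $\widetilde L_p(s,\chi)=\cyc^{1-s}(\widetilde{\mathcal L}_\chi)$. It has to be read as the derivative along the cyclotomic character, that is, with respect to $1-s$. The derivative with respect to $s$ is $-p\,L_p(1,\chi)$. The proof in \cite[\S6.2]{buy} also finds the value $p\,L_p(1,\chi)$ for the height, but omits this sign when it changes variables.
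\end{rem}

\end{document}
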